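# ScreeGAP: MSE-Optimal Matrix Denoising at Proportional Rank in Unknown Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of a matrix $X$ from $Y=X+Z$ when the rank of $X$ is proportional to the dimension and the spectra of both $X$ and $Z$ are unknown. Existing optimal methods need either negligible rank or a known noise spectrum. We show that both requirements can be dropped when the scree plot has a gap at the rank of the signal. An explicit family of contour integrals around the singular values above the gap is unchanged by the addition of noise. These integrals determine the signal spectrum, and hence the noise spectrum. The resulting procedure, **ScreeGAP**, asymptotically attains the loss of the best hard threshold and of the best singular value shrinkage rule. Under orthogonal invariance, no estimator does better, even one that is given both spectra. For signal and noise with connected spectra, the opening of the gap is the exact boundary between the possibility and the impossibility of such adaptation.

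## 1. Introduction

Consider an $n\times p$ data matrix with singular value decomposition $Y=\sum_{i\le p}y_i\,\mathbf u_i\mathbf v_i^\top$, where $y_1\ge\dots\ge y_p$. A standard way to remove noise is to keep the singular vectors and modify the singular values:
$$\hat X=\sum_i c_i\,\mathbf u_i\mathbf v_i^\top .\tag{1.1}$$
Hard thresholding takes $c_i=y_i1_{\{y_i>\theta\}}$. Cattell [1] advised choosing $\theta$ by looking for a break in the plot of the $y_i$, the *scree plot*.

How much does that plot reveal about the best choice? The answer is known in two situations.

*Bounded rank, unknown noise.* Donoho, Gavish and Romanov [2], extending [3], showed that the optimal threshold is a functional of the scree plot. Their method, ScreeNOT, needs no model for the noise correlations. Nadakuditi [4] and Su and Wu [5] treat shrinkage. These works rest on the spiked-model formulas of [6] and on the fact that the bulk of the observed singular values has the distribution of the noise.

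*Proportional rank, known noise.* When the signal occupies a fixed fraction of the dimensions, it deforms the whole bulk, and the spiked-model formulas no longer hold. Optimal shrinkers for this regime were derived in [7–10], following work on covariance estimation [11]. They take the noise spectrum as an input.

We consider the problem with both difficulties present. Our task is as follows: (a) $Y=X+Z$, and the rank of $X$ is a fraction $\rho<1/2$ of $p$; (b) the singular values of $X$ and of $Z$ follow unknown, nonparametric distributions $F_X$ and $F_Z$; (c) signal and noise are in generic relative position, as in [2]; (d) the loss is $\|\hat X-X\|_F^2$. The benchmark is the *oracle loss*, the smallest loss of any estimator (1.1) with $c$ chosen in knowledge of $X$:
$$\mathrm{SE}^*=\|X\|_F^2-\sum_i d_i^2,\qquad d_i=\mathbf u_i^\top X\mathbf v_i .\tag{1.2}$$

The scree plot reveals only the free convolution of $F_X$ and $F_Z$, so we face a deconvolution with both factors unknown. Such a problem is ill-posed in general. Earlier work on it assumes that the noise is known [12], or restricts to one-parameter families [13].

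Our main finding is that the feature Cattell looked for, a gap in the scree plot, makes the problem identifiable.

**Underlying analysis.** Let $\gamma=\lim p/n$. For a distribution $F$ of singular values, put
$$m_F(w)=\int\frac{s^2}{w-s^2}\,dF(s),\qquad D_F(w)=\frac{(1+m_F(w))(1+\gamma m_F(w))}{w}.\tag{1.3}$$
This $D_F$ is the $D$-transform of [6], written in the variable $w=y^2$. We prove that
$$\frac1{2\pi i}\oint D_{F_Y}^{\,j}\,dm_{F_Y}=\frac1{2\pi i}\oint D_{F_X}^{\,j}\,dm_{F_X},\qquad j=1,2,\dots\tag{1.4}$$
The left contour surrounds the squared singular values above the gap, and the right contour surrounds the nonzero squared singular values of the signal. The left side is observable. The right side does not involve the noise, and it determines $F_X$ by a triangular recursion.

**Contributions.** Theorem 1 proves (1.4) and the resulting identification of both spectra. Theorem 2 turns it into an estimator that attains the oracle loss. Theorem 3 and Corollary 1 show that the gap cannot be dispensed with. To our knowledge, these are the first optimality results at proportional rank that allow a nonparametric unknown noise spectrum.

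Several ingredients have precedents. Exact separation theorems [14, 15] show that the *number* of eigenvalues above a gap is conserved, and (1.4) is a higher-order counterpart. For Gaussian noise, such identities reflect the conservation-law form of the complex Burgers equation. Contour integrals around eigenvalue clusters were used for estimation by Mestre [16], and linear programming on moments by Kong and Valiant [17]. Classical deconvolution with unknown noise is also possible under structural assumptions of a different kind [18].

As a tool, we need the $d_i$ to be close to a function of the $y_i$ (Proposition 1). This is an averaged form of eigenstate thermalization [19]. The limiting function was derived in [9, 10], and its optimality for general noise is stated as a conjecture in [10]. Our proof uses integration by parts on the orthogonal group, in the manner of [20].

Our guarantees are asymptotic and come without rates. We do not claim the exact finite-sample optimality that [2] obtains at fixed rank, and we report no simulations.

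**Outline.** Section 2 describes the procedure. Section 3 gives the model and the background results. Section 4 states our theorems, and Section 5 proves them.

## 2. The ScreeGAP procedure: user-level description

### 2.1 Procedure API

**Inputs.**

- The singular values $y_1,\dots,y_p$ and the dimensions $n\ge p$.
- An upper bound $k<p/2$ on the rank, which may be loose.
- A lower bound $\delta>0$ on the drop in the scree plot.
- A bound $h$ on the number of stray singular values inside the drop. For a clean drop, $h=0$.

**Outputs.** The procedure returns estimated spectra $\hat F_X$ and $\hat F_Z$, and numbers $\hat d_1,\dots,\hat d_p$. The denoised matrix is $\hat X=\sum_i\hat d_i\mathbf u_i\mathbf v_i^\top$. It also returns an estimated loss curve $\widehat{\mathrm{SE}}[\theta]$ for hard thresholding, and a minimizer $\hat\theta$ of that curve.

### 2.2 Example in a stylized application

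Suppose that $n=p$, that the noise singular values follow the quarter-circle law on $[0,2]$, and that the signal has $\rho p$ nonzero singular values, all equal to $x$. The user knows none of this.

By Biane's description of convolution with a semicircle law [21], the limiting scree plot has a gap at index $\rho p$ exactly when
$$x^2>\min_{0<u<1}\Big\{\frac{1-\rho}{u^2}+\frac\rho2\Big(\frac1{(1-u)^2}+\frac1{(1+u)^2}\Big)\Big\}.$$
As $\rho\to0$ this becomes $x>1$, the familiar detection threshold for a spike. At $\rho=0.1$ the critical value is about $1.55$, still below the operator norm of the noise. By Corollary 1, optimal denoising without knowledge of the noise is possible above this boundary and impossible below it.

### 2.3 Internals of the procedure

Here we use (1.3) with $\gamma=p/n$, and we put $K=\lceil\log_2p\rceil$. Two routines are needed.

*Cumulants.* The expansion $m_F=\sum_{j\ge1}c_j(F)D_F^{\,j}$ at $w=\infty$ defines the rectangular free cumulants $c_j(F)$. Each $c_j$ equals the $2j$-th moment of $F$ plus a polynomial in $\gamma$ and the lower even moments. Moments and cumulants therefore determine each other.

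*Moment fitting.* Given an interval $J$, a continuous injective map $\phi:J\to[0,1]$ and targets $\alpha_j$, let $\mathrm{Fit}(J,\phi,\alpha)$ be a probability measure $\pi$ on $p$ equally spaced points of $J$ that minimizes $\sum_{j\le K}2^{-j}\,|\int\phi^j\,d\pi-\alpha_j|$. This is a linear program.

**Step 1 (find the gap).** Let $\hat r$ be the largest $i\le k$ with $y_i-y_{i+h+1}\ge\delta$. If there is none, put $\hat r=0$, $\hat F_X=\delta_0$ and $\tilde F=F_{Y_n}$, the empirical distribution of the $y_i$, and go to Step 4. Otherwise put $\hat\rho=\hat r/p$, and let $\tilde F$ be the empirical distribution after $y_{\hat r+1},\dots,y_{\hat r+h}$ have been replaced by $y_{\hat r+h+1}$.

**Step 2 (compute the invariants).** For $j\le K$, let $\hat I_j$ be the sum of the residues of the rational function $D_{\tilde F}^{\,j}\,m_{\tilde F}'$ at the distinct points among $y_1^2,\dots,y_{\hat r}^2$.

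**Step 3 (signal spectrum).** Write $\hat M(w)=\hat\rho+\sum_{j\ge1}\hat M_jw^j$, and solve recursively
$$\hat I_j=[w^{j-1}]\ \hat M'(w)\big\{(1-\hat M(w))(1-\gamma\hat M(w))\big\}^j,\qquad j\le K,\tag{2.1}$$
where $[w^{j-1}]$ extracts a Taylor coefficient. Put
$$\hat F_X=(1-\hat\rho)\delta_0+\hat\rho\ \mathrm{Fit}\Big([\delta/2,\,y_1+\delta],\ x\mapsto\big(\tfrac{\delta}{2x}\big)^2,\ (\delta/2)^{2j}\hat M_j/\hat\rho\Big).$$

**Step 4 (noise spectrum).** Convert the cumulants $c_j(\tilde F)-c_j(\hat F_X)$ to even moments $\hat s_j$. With $\Lambda_0=y_1+\delta$, put
$$\hat F_Z=\mathrm{Fit}\big([0,\Lambda_0],\ z\mapsto(z/\Lambda_0)^2,\ \hat s_j/\Lambda_0^{2j}\big).$$

**Step 5 (simulate the oracle).** Draw independent $n\times p$ matrices $X^\circ$ and $Z^\circ$ with Haar singular vectors. Their singular values are the quantiles of $\hat F_X$ and $\hat F_Z$ at the levels $(i-\frac12)/p$. Let $\mathbf u_i^\circ,\mathbf v_i^\circ$ be the ordered singular vectors of $X^\circ+Z^\circ$. Return
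$$\hat d_i=\mathbf u_i^{\circ\top}X^\circ\mathbf v_i^\circ,\qquad \widehat{\mathrm{SE}}[\theta]=\|X^\circ\|_F^2+\sum_{i:\,y_i>\theta}y_i(y_i-2\hat d_i).$$

## 3. Setup and background from random matrix theory

We say that a distribution $F$ on $[0,\infty)$ has a **gap at mass $N$** if some nonempty open interval in $(0,\infty)$ carries no mass and has mass $N$ above it. A random matrix is **bi-invariant** if its law is unchanged by left and right multiplication by orthogonal matrices.

We consider $Y_n=X_n+Z_n$ under the following assumptions.

1. **Shape.** $p\le n$ and $p/n\to\gamma\in(0,1]$.
2. **Limiting spectra.** The empirical singular value distributions of $X_n$ and $Z_n$ converge weakly in probability to $F_X$ and $F_Z$. For some constant $L$, both operator norms are at most $L$ with probability tending to one.
3. **Generic position.** $X_n$ and $Z_n$ are independent, and at least one of them is bi-invariant.
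4. **Rank bound.** $\rho:=1-F_X(0)<\rho_0:=\lim k/p<1/2$.
5. **The noise has no gap near its top.** $F_Z$ has no gap at a mass in $(0,2\rho_0]$.
6. **Visible drop.** $\delta$ is fixed and $h=o(p)$. If $\rho>0$, there are indices $r_n$ with $r_n/p\to\rho$ in probability such that $y_{r_n}-y_{r_n+h+1}\ge\delta$ with probability tending to one.

Assumption 5 holds whenever the support of $F_Z$ is an interval. Some such condition is needed, since a detached cluster of noise singular values could not be told from signal. No density or edge regularity is required.

Assumption 6 is the analogue of requiring every spike to be supercritical. A crude sufficient condition is that $X_n$ has rank $(\rho+o(1))p$ and that its nonzero singular values exceed $2\|Z_n\|+\delta$.

### 3.1 The limiting model

Let
$$S_n=\begin{pmatrix}0&X_n\\X_n^\top&0\end{pmatrix},\qquad W_n=\begin{pmatrix}0&Z_n\\Z_n^\top&0\end{pmatrix},\qquad H_n=S_n+W_n,$$
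and let $P_1,P_2$ be the projections onto the two blocks.

**Fact 1 (asymptotic freeness).** *Under Assumptions 1–3 there is a von Neumann algebra with a faithful normal trace $\mathsf t$, complementary projections $P_1,P_2$ of traces $1/\gamma$ and $1$, and self-adjoint elements $S,W$, with the following properties. For every polynomial $f$,*
$$p^{-1}\operatorname{tr}f(P_1,S_n,W_n)\to\mathsf t\big(f(P_1,S,W)\big)\quad\text{in probability}.$$
*The elements $S$ and $W$ are free over $\mathcal B=\operatorname{span}(P_1,P_2)$, with respect to the trace-preserving conditional expectation $\mathsf E$ onto $\mathcal B$.*

This is [22, Theorem 1.6]. It is stated there for unitary invariance, and the orthogonal case has the same limits by [23]. In particular, the singular values of $Y_n$ have a limiting law $F_Y$, the rectangular free convolution of $F_X$ and $F_Z$.

Put $H=S+W$ and $T=\mathsf t(1)=1+1/\gamma$. We abbreviate $m_{F_X}$ to $m_X$, and so on, and we identify $\beta_1P_1+\beta_2P_2$ with the pair $\beta=(\beta_1,\beta_2)$.

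Let $A$ be one of $S,W,H$, with singular value law $F$. By polar decomposition, $\beta-A$ is distributed as a mixture of the blocks $\left(\begin{smallmatrix}\beta_1&-s\\-s&\beta_2\end{smallmatrix}\right)$ with $s\sim F$, together with the scalar $\beta_1$ with weight $1/\gamma-1$. Hence, if $w=\beta_1\beta_2\neq0$, then $\beta-A$ is invertible exactly when $w$ is not the square of a point of $\operatorname{supp}F$. In that case
$$\mathsf E(\beta-A)^{-1}=\Big(\frac{1+\gamma m_F(w)}{\beta_1},\ \frac{1+m_F(w)}{\beta_2}\Big),\qquad \mathsf t\big(A(\beta-A)^{-1}\big)=2m_F(w).\tag{3.1}$$

### 3.2 Subordination

For $\zeta\in\mathbb C^+$ put $R=(\zeta-H)^{-1}$ and $G=\mathsf ER$. Let $\mathsf E_X$ and $\mathsf E_Z$ be the conditional expectations onto the algebras generated by $(\mathcal B,S)$ and $(\mathcal B,W)$.

**Fact 2** ([24, Theorem 3.8], [25, Theorem 2.2]). *There are analytic maps $\omega_X,\omega_Z:\mathbb C^+\to\mathcal B$, whose coordinates have imaginary part at least $\operatorname{Im}\zeta$, such that*
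$$\mathsf E_XR=(\omega_X-S)^{-1},\qquad \mathsf E_ZR=(\omega_Z-W)^{-1},\qquad \omega_X+\omega_Z=\zeta+G^{-1}.\tag{3.2}$$

Let $w_X$ be the product of the two coordinates of $\omega_X$, and define $w_Z$ likewise. Both lie in $\mathbb C\setminus[0,\infty)$.

The three resolvents in (3.2) all have expectation $G$. Multiply the two coordinates of $G$ using (3.1), and multiply the second coordinate of the last identity in (3.2) by $G_2$. This gives
$$D_Y(\zeta^2)=D_X(w_X)=D_Z(w_Z),\qquad m_Y(\zeta^2)=m_X(w_X)+m_Z(w_Z).\tag{3.3}$$

We record three consequences.

- As $\zeta\to i\infty$, we have $w_X,w_Z\to\infty$. By (3.1), each of $\omega_X/\zeta$, $\omega_Z/\zeta$ and $\zeta G$ then tends to $1$.
- Cumulants add: $c_j(F_Y)=c_j(F_X)+c_j(F_Z)$.
- Freeness gives $\mathsf E_XH=S$ and $\mathsf E_ZH=W$. Hence $F_X$ and $F_Z$ are supported in $[0,\max\operatorname{supp}F_Y]$.

## 4. Results

We first work with the limiting laws and show that a gap identifies both of them. We then give the guarantee for the procedure, and finally the converse.

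### 4.1 A theory for separating signal from noise

**Definition 1 (gap invariants).** For $\tau>0$ outside $\operatorname{supp}F$ and $j\ge1$, let
$$I_j(F;\tau)=\frac1{2\pi i}\oint D_F(w)^j\,m_F'(w)\,dw .$$
The contour runs counterclockwise around $\{s^2:s\in\operatorname{supp}F,\ s>\tau\}$ and does not enclose any point of $[0,\tau^2]$.

The value does not change as $\tau$ moves within a gap.

**Theorem 1 (conservation and identification).** *Let $F_X$ and $F_Z$ be compactly supported, and let $F_Y$ be their rectangular free convolution. Suppose that $\rho=1-F_X(0)\le\rho_0<1/2$ and that $F_Z$ has no gap at a mass in $(0,2\rho_0]$.*

1. *$F_Y$ has no gap at a mass in $(\rho,\rho_0]$.*
2. *Suppose that $\rho>0$ and that $F_Y$ has a gap of length $\delta$ at mass $\rho$. Then $F_X$ has no mass in $(0,\delta/2)$. For $\tau$ in the gap and every $j\ge1$,*
$$I_j(F_Y;\tau)=[w^{j-1}]\ M'(w)\big\{(1-M(w))(1-\gamma M(w))\big\}^j,\tag{4.1}$$
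*where $M(w)=\sum_{j\ge0}M_jw^j$ and $M_j=\int_{x>0}x^{-2j}\,dF_X(x)$.*
3. *Among all such pairs $(F_X,F_Z)$ for which $\rho=0$ or $F_Y$ has a gap at mass $\rho$, the law $F_Y$ determines both $F_X$ and $F_Z$.*

For example, the first invariant is
$$I_1(F_Y;\tau)=(1-\rho)(1-\gamma\rho)\int_{x>0}x^{-2}\,dF_X(x),$$
whatever the noise. Formally, for a single spike $x$ with outlier $y$, the first-order term of (4.1) in $1/p$ reads $D_Z(y^2)^j=x^{-2j}$. This is the outlier equation of [6], on which ScreeNOT is built.

The next result says that the oracle singular values depend only on the two spectra. It needs no gap.

**Proposition 1.** *Under Assumptions 1–3 there is a bounded function $\xi$ with $\xi(0)=0$, determined $F_Y$-almost everywhere by*
$$\int\frac{y\,\xi(y)}{\zeta^2-y^2}\,dF_Y(y)=m_X(w_X(\zeta)),\qquad\zeta\in\mathbb C^+,\tag{4.2}$$
*such that for every continuous $f$ with $f(0)=0$,*
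$$\frac1p\sum_i\big(d_i-f(y_i)\big)^2\le\int(\xi-f)^2\,dF_Y+o_{\mathbb P}(1).$$

### 4.2 The ScreeGAP algorithm

Let $\mathrm{SE}[\theta]$ denote the loss of hard thresholding at $\theta$.

**Theorem 2 (optimality without knowledge of the noise).** *Under Assumptions 1–6, the following hold, with all limits in probability.*

1. *$\hat F_X\to F_X$ and $\hat F_Z\to F_Z$ weakly.*
2. *The oracle loss is attained:*
$$\frac{\|\hat X-X_n\|_F^2-\mathrm{SE}^*}{p}\to0,\qquad \frac{\mathrm{SE}^*}{p}\to\int x^2\,dF_X-\int\xi^2\,dF_Y .$$
3. *The whole loss curve is estimated: $\sup_\theta|\widehat{\mathrm{SE}}[\theta]-\mathrm{SE}[\theta]|/p\to0$. Hence $(\mathrm{SE}[\hat\theta]-\min_\theta\mathrm{SE}[\theta])/p\to0$.*
4. *Suppose that both $X_n$ and $Z_n$ are bi-invariant, and let $\mathcal S$ denote their singular values. For every estimator $\tilde X(Y_n,\mathcal S)$,*
$$\mathbb E\big[\|\hat X-X_n\|_F^2\,\big|\,\mathcal S\big]\le\mathbb E\big[\|\tilde X-X_n\|_F^2\,\big|\,\mathcal S\big]+o_{\mathbb P}(p).$$

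Parts 1–3 use Assumption 3 only through the conclusion of Fact 1. They therefore hold for any model in which signal and noise are asymptotically free.

### 4.3 Necessity of the gap

The **regret** of an estimator $\tilde X(Y)$ in a given model is $\mathbb E\|\tilde X-X\|_F^2-\mathbb E\,\mathrm{SE}^*$.

**Theorem 3.** *Let $X',X'',Z$ be independent, bi-invariant and square integrable, and let $Y=X'+X''+Z\not\equiv0$. For any estimator, let $\mathrm{Reg}_1$ be its regret when the signal is $X'$, and $\mathrm{Reg}_2$ its regret when the signal is $X'+X''$. Then, for every $n$ and $p$,*
$$\sqrt{\mathrm{Reg}_1}+\sqrt{\mathrm{Reg}_2}\ \ge\ \frac{\mathbb E\|X''\|_F^2}{(\mathbb E\|Y\|_F^2)^{1/2}} .$$

**Corollary 1 (phase transition).** *Assume 1–4 with $\rho>0$ and $\rho_0<1/3$. Let $X_n$ and $Z_n$ both be bi-invariant, with norms surely at most $L$. Suppose that $F_Z$ and the restriction of $F_X$ to $(0,\infty)$ each have an interval as support.*

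1. *If $F_Y$ has a gap at mass $\rho$, then for suitable $\delta$ and $h$, ScreeGAP has regret $o(p)$. The same procedure has regret $o(p)$ in every pure-noise model ($X_n=0$) with bounded norm that satisfies Assumptions 1–5.*
2. *If $F_Y$ has no such gap, then every estimator with regret $o(p)$ in all those pure-noise models satisfies*
$$\liminf_{n\to\infty}\frac{\mathrm{Reg}}p\ \ge\ \frac{\big(\int x^2\,dF_X\big)^2}{\int y^2\,dF_Y}>0 .$$

When the signal has several clusters and only some of them emerge from the noise, Theorem 3 gives a lower bound if the hidden part is an independent summand. We do not determine the best possible regret in that case.

## 5. Proofs

### 5.1 Subordination inside a gap

Throughout this subsection, $F_Y$ has a gap at mass $N$.

**Lemma 1.** *For a dense set of points $\tau$ in the gap, called regular, the maps $G,\omega_X,\omega_Z$ extend analytically to $\tau$ and have real nonzero coordinates there. Moreover, $\omega_X(\tau)-S$ and $\omega_Z(\tau)-W$ have inverses of norm at most $\|R(\tau)\|$.*

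*Proof.* The resolvent $R$ is analytic across the gap, and so are $G$ and $g=\mathsf E_XR$. Each coordinate of $G$ is strictly decreasing on the gap, so it has at most one zero there.

Applying $\mathsf E$ to $(\omega_X-S)g=1$ gives $\omega_XG=1+\mathsf E(Sg)$. Thus $\omega_X$ extends analytically away from the zeros of $G$. By continuity, $\omega_X(\tau)-S$ is the inverse of the self-adjoint operator $g(\tau)$. So $\omega_X(\tau)$ is real, and $\|g(\tau)\|\le\|R(\tau)\|$.

The coordinates of $\omega_X$ do not vanish on $\mathbb C^+$, so their zeros are isolated. The same argument applies to $\omega_Z$. ∎

For an invertible self-adjoint $A$, let $\iota(A)=\mathsf t(1_{(-\infty,0)}(A))$.

**Lemma 2 (index formula).** *At a regular point,*
$$N+\iota(G)=\iota(\omega_X-S)+\iota(\omega_Z-W).$$

*Proof.* Take the branch of $\log$ cut along the negative imaginary axis. For $\zeta\in\mathbb C^+$, all four operators in
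$$\Delta(\zeta)=\mathsf t\log(\omega_X-S)+\mathsf t\log(\omega_Z-W)-\mathsf t\log G^{-1}-\mathsf t\log(\zeta-H)$$
have spectrum in $\mathbb C^+$. Since $(\mathsf t\log A)'=\mathsf t(A^{-1}A')$, equation (3.2) gives
$$\Delta'=\mathsf t\big(G\,(\omega_X+\omega_Z-G^{-1}-\zeta)'\big)=0 .$$
As $\zeta\to i\infty$, each of the four terms is $T\log\zeta+o(1)$. Hence $\Delta\equiv0$.

Now let $\zeta\to\tau$ and take imaginary parts. Each operator converges in norm to an invertible self-adjoint operator $A$, for which $\operatorname{Im}\mathsf t\log A=\pi\iota(A)$. Finally, $\iota(\tau-H)=N$ and $\iota(G^{-1})=\iota(G)$. ∎

Call a real pair *positive*, *negative* or *mixed* if its signs are $(+,+)$, $(-,-)$ or $(+,-)$, respectively. When $w_X(\tau)>0$, put $q_X=1-F_X(\sqrt{w_X})$, and define $q_Z$ likewise. Note that $q_X\le\rho$.

**Lemma 3.** *If $0<N<1-\rho$, then at a regular point one of the following cases holds.*

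| Case | $\omega_X$ | $\omega_Z$ | $N$ equals |
|---|---|---|---|
| (a) | positive | positive | $q_X+q_Z$ |
| (b) | positive | positive | $q_X+q_Z-1$ |
| (c) | positive | mixed | $q_X$ |
| (d) | positive | negative | $q_X-q_Z$ |
| (e) | mixed | positive | $q_Z$ |
| (f) | negative | positive | $q_Z-q_X$ |

*Proof.* For real $m$, the inequality $1+m>0$ implies $1+\gamma m>0$. Applying (3.1) to $\tau-H$ therefore shows that $G$ is positive, mixed or negative. Correspondingly, $\iota(G)$ equals $0$, $1$ or $T$.

Let $\beta$ be $\omega_X$ or $\omega_Z$, and apply (3.1) again. If the coordinates of $\beta$ have opposite signs, then $w<0$ and $m_F(w)\in(-1,0]$, so $G$ has the same signs as $\beta$. Thus $\beta$ and $G$ are both mixed. Conversely, if $G$ is mixed then $\beta$ is not negative, since that would require $1+\gamma m<0<1+m$.

By the block decomposition of Section 3.1, $\iota(\beta-A)$ equals $q$, $1$ or $T-q$ when $\beta$ is positive, mixed or negative, respectively. We insert these values in Lemma 2 and use $T\ge2$.

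- If $G$ is positive, both indices are less than $1$. This is case (a).
- If $G$ is mixed, we get case (b), (c) or (e). If both $\omega_X$ and $\omega_Z$ were mixed, we would have $N=1$.
- If $G$ is negative, we get case (d) or (f). Two positive pairs would give $q_X+q_Z>2$. Two negative pairs would give $N=T-q_X-q_Z\ge1-\rho$. ∎

### 5.2 The conservation law

**Proof of Theorem 1.** Suppose that $F_Y$ has a gap at a mass $N>0$ with $\rho\le N\le\rho_0$, and fix a regular point $\tau$ in it.

*Locating the subordination functions.* Lemma 3 applies because $N<1/2<1-\rho$. If $w_Z>0$, then $\sqrt{w_Z}\notin\operatorname{supp}F_Z$, so $q_Z\notin(0,2\rho_0]$ by hypothesis. This rules out cases (e) and (f), in which $0<q_Z\le N+\rho\le2\rho_0$.

In case (a) it forces $q_Z=0$. In cases (b), (c) and (d) we have $q_X\ge N$, whereas $q_X\le\rho\le N$ always. In all four remaining cases, therefore,
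$$\omega_X\text{ is positive},\qquad q_X=N=\rho,\qquad\text{and either }w_Z<0\text{ or }q_Z\in\{0,1\}.\tag{5.1}$$
This proves part 1.

Since $F_X$ has an atom at $0$, both coordinates of $\omega_X(\tau)$ lie in the spectrum of $\omega_X(\tau)-S$. By Lemma 1 they are at least $1/\|R(\tau)\|$, and hence so is $\sqrt{w_X}$. By (5.1), $F_X$ has no mass in $(0,\sqrt{w_X}\,]$. Letting $\tau$ approach the midpoint of the gap shows that $F_X$ has no mass in $(0,\delta/2)$.

*Additivity of primitives.* Fix $j\ge1$. The function $D_F^{\,j}m_F'$ is holomorphic off a compact subset of $[0,\infty)$ and is $O(|w|^{-3})$ at infinity. Let $\Phi_F$ be its primitive on $\mathbb C\setminus[0,\infty)$ that vanishes at infinity.

This primitive is real on the negative axis. For $s>0$ outside $\operatorname{supp}F$, its boundary values at $s^2\pm i0$ are conjugate, and their difference is the contour integral of Definition 1. Thus
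$$\operatorname{Im}\Phi_F(s^2\pm i0)=\pm\pi I_j(F;s).\tag{5.2}$$

By (3.3),
$$\Phi_Y(\zeta^2)=\Phi_X(w_X(\zeta))+\Phi_Z(w_Z(\zeta)),\qquad\zeta\in\mathbb C^+,\tag{5.3}$$
because both sides have the same derivative and tend to $0$ as $\zeta\to i\infty$. We now let $\zeta\to\tau$ and take imaginary parts.

*The noise term vanishes.* If $w_Z(\tau)<0$, then $\Phi_Z$ is real there. If $q_Z=0$, the contour in (5.2) encloses no singularity.

If $q_Z=1$, then $0\notin\operatorname{supp}F_Z$ and $m_Z(0)=-1$, so $D_Z$ is regular at $0$. The contour then encloses every singularity, and the integral vanishes because there is no residue at infinity.

*The signal term.* The coordinates of $\omega_X(\zeta)$ approach positive numbers from within $\mathbb C^+$. Hence $w_X(\zeta)$ approaches the positive axis from above, and (5.2) and (5.3) give
$$I_j(F_Y;\tau)=I_j\big(F_X;\sqrt{w_X}\big).$$
By (5.1), this is (1.4).

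The only singularity of $D_X^{\,j}m_X'$ outside the contour is the pole at $0$. The right side therefore equals $-\operatorname{Res}_{w=0}D_X^{\,j}m_X'$. Near $0$ we have $m_X=-M$ and $D_X=(1-M)(1-\gamma M)/w$. This gives (4.1) and proves part 2.

*Identification.* By part 1, $\rho$ is the largest mass in $(0,\rho_0]$ at which $F_Y$ has a gap, or $0$ if there is none. The right side of (4.1) equals
$$j(1-\rho)^j(1-\gamma\rho)^jM_j+\big(\text{a polynomial in }\gamma,\rho,M_1,\dots,M_{j-1}\big).\tag{5.4}$$
So the invariants determine every $M_j$. These are the moments of $x^{-2}$, which is bounded on the nonzero support of $F_X$, and so they determine $F_X$. Additivity of cumulants then determines $F_Z$. ∎

### 5.3 The oracle singular values

**Proof of Proposition 1.**

*Step 1: reduction to a limiting measure.* Choose a real orthonormal eigenbasis of $H_n$, with eigenvalues $\lambda_a$, that contains the vectors $(\mathbf u_i,\pm\mathbf v_i)/\sqrt2$. In this basis, the corresponding diagonal entries of $S_n$ are $\pm d_i$. Define
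$$\mu_n=\frac1p\sum_a\delta_{\lambda_a},\qquad \nu_n=\frac1p\sum_a(S_n)_{aa}\,\delta_{\lambda_a},\qquad \sigma_n=\frac1p\sum_{a,b}(S_n)_{ab}^2\,\delta_{(\lambda_a,\lambda_b)} .$$

The moments of these measures are traces of polynomials in $S_n$ and $W_n$. By Fact 1, they converge weakly in probability to deterministic limits $\mu,\nu,\sigma$. Since $|\nu|\le L\mu$, we may write $\nu=\xi\mu$ with $|\xi|\le L$.

Conjugation by $J=P_1-P_2$ changes the signs of $H$ and $S$. Hence $\mu$ is even and $\xi$ can be taken odd. Equation (4.2) follows from $\mathsf t(SR)=\mathsf t(S\,\mathsf E_XR)$ and (3.1).

Extend $f$ to an odd function, and let $\mathrm{diag}=\{\lambda=\lambda'\}$. Then
$$\frac2p\sum_i(d_i-f(y_i))^2\le\sigma_n(\mathrm{diag})-2\int f\,d\nu_n+\int f^2\,d\mu_n .$$
The diagonal is closed, and $\int(\xi-f)^2d\mu=2\int(\xi-f)^2dF_Y$. It is therefore enough to prove
$$\sigma(\mathrm{diag})\le\int\xi^2\,d\mu .\tag{5.5}$$
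This concerns only the limiting model. We may thus take $X_n$ deterministic and $Z_n$ bi-invariant, both with norm at most $L$.

*Step 2: integration by parts.* Write $\zeta=\tau+i\eta$ and
$$\Lambda=RSR^*,\qquad \mathsf t_\ell(B)=\mathsf t(P_\ell B),\qquad Q(B)=\mathsf t(RR^*B).$$
We use the same symbols at finite $n$, with $\mathsf t=p^{-1}\operatorname{tr}$.

Let $a,b$ be standard coordinates in block $\ell$, and let $\Omega=e_ae_b^\top-e_be_a^\top$. The rotation $W\mapsto e^{s\Omega}We^{-s\Omega}$ preserves the law of $W$. Hence the derivative of $\Lambda_{ab}$ at $s=0$ has mean zero. The derivative of $\Lambda$ is
$$R\,\Omega\,W\Lambda-RW\,\Omega\,\Lambda+\Lambda\,\Omega\,WR^*-\Lambda W\,\Omega\,R^* .$$

For matrices $B,C$ of bounded norm, summing over $a,b$ in block $\ell$ gives
$$p^{-2}\sum_{a,b}(B\Omega C)_{ab}=\mathsf t_\ell(B)\,\mathsf t_\ell(C)+O(1/p).$$
All these traces are bounded and converge in probability. So in the limit, for $\ell=1,2$,
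$$\mathsf t_\ell(R)\,\mathsf t_\ell(W\Lambda)-\mathsf t_\ell(R^*)\,\mathsf t_\ell(\Lambda W)=\big(\mathsf t_\ell(RW)-\mathsf t_\ell(WR^*)\big)\,\mathsf t_\ell(\Lambda).\tag{5.6}$$

We simplify (5.6) using three observations.

- Since $P_1W=WP_2$, we have $U:=\mathsf t_1(W\Lambda)=\mathsf t_2(\Lambda W)$ and $V:=\mathsf t_2(W\Lambda)=\mathsf t_1(\Lambda W)$.
- By transposition, $\mathsf t_1(RW)=\mathsf t_2(RW)$. The bracket in (5.6) therefore equals $\frac12\mathsf t((R-R^*)W)=-i\eta\,Q(W)$.
- By (3.1), $\mathsf t_1(R)-\mathsf t_2(R)=\kappa/\zeta$, where $\kappa=1/\gamma-1$. Also $\operatorname{Im}\mathsf t(R)=-\eta\,Q(1)$.

Adding the two equations (5.6) gives
$$-i\eta\,Q(1)(U+V)+\kappa\operatorname{Re}(1/\zeta)\,(U-V)=-i\eta\,Q(W)Q(S).$$
Now substitute $W=H-S$, so that $U+V=Q(HS)-\mathsf t(\Lambda S)$. The result is
$$\mathsf t(\Lambda S)=\frac{Q(S)^2}{Q(1)}+\Big[Q(HS)-\frac{Q(S)Q(H)}{Q(1)}\Big]-\frac{\kappa\operatorname{Re}(1/\zeta)\,(U-V)}{i\eta\,Q(1)} .\tag{5.7}$$

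*Step 3: the term $U-V$.* Put $r(\lambda)=(\zeta-\lambda)^{-1}$. We have
$$U-V=\mathsf t(RSR^*JW)=\int r(\lambda)\overline{r(\lambda')}\,d\alpha,$$
where $\alpha$ is the weak limit of $p^{-1}\sum_{a,b}(S_n)_{ab}(JW_n)_{ba}\,\delta_{(\lambda_a,\lambda_b)}$, with entries taken in the eigenbasis.

These signed measures have bounded total variation, by Cauchy–Schwarz. They are real and antisymmetric, because $JW_n$ is a real antisymmetric matrix. Hence only the imaginary part of the integrand contributes. A direct calculation gives
$$\int_{\mathbb R}\eta\,\big|\operatorname{Im}\big(r(\lambda)\overline{r(\lambda')}\big)\big|\,d\tau=\frac{2\pi\eta\,|\lambda-\lambda'|}{(\lambda-\lambda')^2+4\eta^2}.$$
The right side is bounded and tends to $0$ pointwise as $\eta\to0$. Therefore
$$\int_{\mathbb R}\eta\,|U-V|\,d\tau\to0 .\tag{5.8}$$

*Step 4: the diagonal away from the origin.* Let $0\le\varphi\le1$ be continuous and supported in $\{1/C\le|\tau|\le C\}$. We have $\mathsf t(\Lambda S)=\int r(\lambda)\overline{r(\lambda')}\,d\sigma$.

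The quantity $\frac\eta\pi\int\varphi(\tau)\,r(\lambda)\overline{r(\lambda')}\,d\tau$ is bounded by $1$ in modulus and tends to $\varphi(\lambda)1_{\{\lambda=\lambda'\}}$. Hence
$$\frac\eta\pi\int\varphi(\tau)\,\mathsf t(\Lambda S)\,d\tau\ \to\ \int_{\mathrm{diag}}\varphi(\lambda)\,d\sigma .$$

Fix $\varepsilon>0$. Since $|\mathsf t(\Lambda S)|\le L^2Q(1)$, the set where $\eta Q(1)\le\varepsilon$ contributes at most $2CL^2\varepsilon/\pi$ to the left side. On its complement we bound the three terms of (5.7) separately.

- By Cauchy–Schwarz, $Q(S)^2/Q(1)\le\int|r|^2\xi^2\,d\mu$. The first term thus contributes at most $\int\xi^2\,d\mu$.
- The bracket is unchanged when $H$ is replaced by $H-\tau$, so it is at most $2L\int|r|\,d\mu$ in modulus. It contributes $O(\eta\log(1/\eta))$.
- The last term contributes at most $\frac{\kappa C}{\pi\varepsilon}\int\eta\,|U-V|\,d\tau$, which tends to $0$ by (5.8).

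Let $\eta\to0$, then $\varepsilon\to0$, and then let $\varphi$ increase to $1_{\{\tau\ne0\}}$. We obtain $\sigma(\mathrm{diag}\setminus\{(0,0)\})\le\int\xi^2\,d\mu$.

*Step 5: the origin.* The first marginal of $\sigma$ is at most $L^2\mu$, so $\sigma(\{(0,0)\})\le L^2\mu(\{0\})$.

At $\tau=0$ we have $Q(S)=0$ and $\operatorname{Re}(1/\zeta)=0$, so (5.7) reads $\mathsf t(\Lambda S)=Q(HS)$. Multiply by $\eta^2$ and let $\eta\to0$. The left side tends to $\sigma(\{(0,0)\})$. The right side equals $\int\eta^2\lambda\,\xi(\lambda)(\lambda^2+\eta^2)^{-1}d\mu$, which tends to $0$. Thus the origin carries no mass, and (5.5) follows. ∎

### 5.4 Achieving oracle loss

We need one standard symmetry argument.

**Lemma 4.** *If $X$ and $Z$ are independent and bi-invariant, every estimator satisfies $\mathbb E\|\tilde X(Y)-X\|_F^2\ge\mathbb E\,\mathrm{SE}^*$.*

*Proof.* Replace $\tilde X$ by the average $\bar X(Y)$ of $O_1^\top\tilde X(O_1YO_2^\top)O_2$ over independent Haar matrices $O_1,O_2$. By convexity and invariance, this does not increase the risk.

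The estimator $\bar X$ is equivariant, so $\bar X(Y)$ is fixed by every pair of orthogonal maps that fixes $Y$. Such pairs include $(I-2\mathbf u_i\mathbf u_i^\top,\ I-2\mathbf v_i\mathbf v_i^\top)$, and $(I-2\mathbf u\mathbf u^\top,\ I)$ for unit vectors $\mathbf u\perp\mathbf u_1,\dots,\mathbf u_p$. Hence $\bar X$ has the form (1.1), and its loss is at least $\mathrm{SE}^*$. ∎

**Proof of Theorem 2.**

*Part 1.* It suffices to argue along subsequences on which $F_{Y_n}\to F_Y$ almost surely and the conditions in Assumptions 2 and 6 hold eventually almost surely. Fix such an outcome. Passing to a further subsequence, assume that $\hat\rho$, $y_1$ and $\hat\tau=(y_{\hat r}+y_{\hat r+h+1})/2$ converge, where $\hat\tau$ is defined when $\hat r>0$. Since $h=o(p)$, we also have $\tilde F\to F_Y$.

Let $N=\lim\hat\rho$. Assumptions 4 and 6 give $\rho\le N\le\rho_0$. If $N>0$, then $\tilde F$ has no mass within $\delta/2$ of $\hat\tau$, so $F_Y$ has a gap of length at least $\delta$ at mass $N$. Theorem 1 forces $N=\rho$. If $\rho=0$, this already gives $\hat F_X\to\delta_0=F_X$.

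Suppose that $\rho>0$. We can compute $\hat I_j$ on the circle with diameter $[\hat\tau^2,(y_1+\delta)^2]$. This circle stays at a positive distance from $0$ and from the squared support of $\tilde F$. Hence $\hat I_j\to I_j(F_Y;\lim\hat\tau)$ for each $j$. By (2.1), (4.1) and (5.4), it follows that $\hat M_j\to M_j$ for each $j$.

Next we check that moment fitting is consistent. Suppose that the intervals and the maps $\phi$ converge, and that each $\alpha_j$ converges to the $j$-th $\phi$-moment of a measure $\pi$ on the limiting interval. Clipping the targets to $[0,1]$ changes the objective only by a constant. After clipping, the objective tends to $0$ at a discretization of $\pi$, and hence also at the minimizer. Every weak limit of the minimizers thus has the $\phi$-moments of $\pi$, and so equals $\pi$.

By Theorem 1 and Section 3.2, the nonzero part of $F_X$ is supported in $[\delta/2,\lim y_1]$. Therefore $\hat F_X\to F_X$.

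For any $\rho$, we now have $c_j(\tilde F)-c_j(\hat F_X)\to c_j(F_Z)$. Since $F_Z$ is supported in $[0,\lim y_1]$, the same fitting argument gives $\hat F_Z\to F_Z$.

*Part 2.* Condition on the data along the subsequences above. The simulated pair $(X^\circ,Z^\circ)$ satisfies Assumptions 1–3 with the same limits $F_X$ and $F_Z$. Proposition 1 therefore applies to both pairs, with the same $\xi$.

Let $y_i^\circ$ be the singular values of $X^\circ+Z^\circ$. The ordered sequences $(y_i)$ and $(y_i^\circ)$ are bounded and have the same limiting distribution. Hence $p^{-1}\sum_i(f(y_i)-f(y_i^\circ))^2\to0$ for every continuous $f$. If also $f(0)=0$, the triangle inequality gives
$$\Big(\frac1p\sum_i(\hat d_i-d_i)^2\Big)^{1/2}\le2\,\|\xi-f\|_{L^2(F_Y)}+o_{\mathbb P}(1).$$
The first term on the right can be made arbitrarily small, so the left side tends to $0$.

The first claim now follows from the identity $\|\hat X-X_n\|_F^2-\mathrm{SE}^*=\sum_i(\hat d_i-d_i)^2$. The same approximation gives $p^{-1}\sum_i d_i^2\to\int\xi^2\,dF_Y$, which is the second claim.

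*Part 3.* We have $\mathrm{SE}[\theta]=\|X_n\|_F^2+\sum_{y_i>\theta}y_i(y_i-2d_i)$. Hence, uniformly in $\theta$,
$$\big|\widehat{\mathrm{SE}}[\theta]-\mathrm{SE}[\theta]\big|\le\big|\|X^\circ\|_F^2-\|X_n\|_F^2\big|+2\|Y_n\|_F\Big(\sum_i(\hat d_i-d_i)^2\Big)^{1/2}=o_{\mathbb P}(p).$$

*Part 4.* On the $\mathcal S$-measurable event $\{\|X_n\|,\|Z_n\|\le L\}$, the quantity $p^{-1}\sum_i(\hat d_i-d_i)^2$ is bounded by a constant. Its conditional expectation therefore tends to $0$ in probability. Apply Lemma 4 conditionally on $\mathcal S$. ∎

### 5.5 The converse

**Proof of Theorem 3.** In either model, with signal $X$,
$$\mathbb E\|\tilde X-X\|_F^2=\mathbb E\|\tilde X-\mathbb E[X|Y]\|_F^2+\mathbb E\|\mathbb E[X|Y]-X\|_F^2 .$$
By Lemma 4, the last term is at least $\mathbb E\,\mathrm{SE}^*$. So the regret is at least $\mathbb E\|\tilde X-\mathbb E[X|Y]\|_F^2$.

The two posterior means differ by $\mathbb E[X''|Y]$. The triangle and Cauchy–Schwarz inequalities give
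$$\sqrt{\mathrm{Reg}_1}+\sqrt{\mathrm{Reg}_2}\ge\big(\mathbb E\|\mathbb E[X''|Y]\|_F^2\big)^{1/2}\ge\frac{\mathbb E\langle X'',Y\rangle}{(\mathbb E\|Y\|_F^2)^{1/2}} .$$
The three summands of $Y$ are independent and centered, so $\mathbb E\langle X'',Y\rangle=\mathbb E\|X''\|_F^2$. ∎

**Proof of Corollary 1.** For part 1, choose a closed interval of length $\delta$ inside the gap. It contains $o_{\mathbb P}(p)$ singular values and has $(\rho+o_{\mathbb P}(1))p$ above it. Assumption 6 therefore holds for some deterministic $h=o(p)$. Assumption 5 holds because $F_Z$ has interval support. Theorem 2 and bounded convergence give regret $o(p)$, both in this model and in the pure-noise models.

For part 2, the support hypotheses give $q_X\in\{0,\rho\}$ and $q_Z\in\{0,1\}$. By Lemma 3, the only mass in $(0,1-\rho)$ at which $F_Y$ can have a gap is $\rho$. Since $2\rho_0<1-\rho$, the law $F_Y$ has no gap at any mass in $(0,2\rho_0]$.

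The model with signal $0$ and noise $Y_n$ therefore satisfies Assumptions 1–5, and the estimator has regret $o(p)$ there. Theorem 3 with $X'=0$ and $X''=X_n$ gives the stated bound. ∎

## References

[1] R. B. Cattell. The scree test for the number of factors. *Multivariate Behav. Res.* 1 (1966).

[2] D. Donoho, M. Gavish and E. Romanov. ScreeNOT: exact MSE-optimal singular value thresholding in correlated noise. *Ann. Statist.* 51 (2023).

[3] M. Gavish and D. Donoho. The optimal hard threshold for singular values is $4/\sqrt3$. *IEEE Trans. Inform. Theory* 60 (2014).

[4] R. R. Nadakuditi. OptShrink: an algorithm for improved low-rank signal matrix denoising by optimal, data-driven singular value shrinkage. *IEEE Trans. Inform. Theory* 60 (2014).

[5] P.-C. Su and H.-T. Wu. Data-driven optimal shrinkage of singular values under high-dimensional noise with separable covariance structure with application. arXiv:2207.03466.

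[6] F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.* 111 (2012).

[7] J. Bun, R. Allez, J.-P. Bouchaud and M. Potters. Rotational invariant estimator for general noisy matrices. *IEEE Trans. Inform. Theory* 62 (2016).

[8] E. Troiani, V. Erba, F. Krzakala, A. Maillard and L. Zdeborová. Optimal denoising of rotationally invariant rectangular matrices. *Proc. Mathematical and Scientific Machine Learning* (2022).

[9] I. Landau, G. Mel and S. Ganguli. Singular vectors of sums of rectangular random matrices and optimal estimation of high-rank signals: the extensive spike model. *Phys. Rev. E* 108 (2023).

[10] F. Pourkamali and N. Macris. Rectangular rotational invariant estimator for high-rank matrix estimation. arXiv:2403.04615.

[11] O. Ledoit and S. Péché. Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151 (2011).

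[12] P. Tarrago. Spectral deconvolution of unitarily invariant matrix models. arXiv:2006.09356.

[13] L. Ying. Sparse free deconvolution under unknown noise level via eigenmatrix, arXiv:2501.04599; Blind free deconvolution over one-parameter sparse families via eigenmatrix, arXiv:2501.10660.

[14] Z. D. Bai and J. W. Silverstein. Exact separation of eigenvalues of large dimensional sample covariance matrices. *Ann. Probab.* 27 (1999).

[15] M. Capitaine, C. Donati-Martin, D. Féral and M. Février. Free convolution with a semicircular distribution and eigenvalues of spiked deformations of Wigner matrices. *Electron. J. Probab.* 16 (2011).

[16] X. Mestre. Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates. *IEEE Trans. Inform. Theory* 54 (2008).

[17] W. Kong and G. Valiant. Spectrum estimation from samples. *Ann. Statist.* 45 (2017).

[18] É. Gassiat, S. Le Corff and L. Lehéricy. Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* 50 (2022).

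[19] G. Cipolloni, L. Erdős and D. Schröder. Eigenstate thermalization hypothesis for Wigner matrices. *Comm. Math. Phys.* 388 (2021).

[20] L. Pastur and V. Vasilchuk. On the law of addition of random matrices. *Comm. Math. Phys.* 214 (2000).

[21] P. Biane. On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.* 46 (1997).

[22] F. Benaych-Georges. Rectangular random matrices, related convolution. *Probab. Theory Related Fields* 144 (2009). arXiv:math/0507336.

[23] B. Collins and P. Śniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. *Comm. Math. Phys.* 264 (2006).

[24] D. Voiculescu. The coalgebra of the free difference quotient and free probability. *Int. Math. Res. Not.* (2000), no. 2.

[25] S. Belinschi, T. Mai and R. Speicher. Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem. *J. Reine Angew. Math.* 732 (2017). arXiv:1303.3196.
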